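\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Giv}{\mathrm{Giv}}
\DeclareMathOperator{\Gr}{G}
\DeclareMathOperator{\Uni}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
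\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\title{A short construction of contact quasi-morphisms\\ over Grassmannians of $2$-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\labelenumi}{(\roman{enumi})}

\maketitle

\begin{abstract}
Zapolsky proved that a monotone product of an even toric manifold with Grassmannians $\Gr_2(\C^{2n})$ has a prequantization space $V$ for which $\wt\Cont_0(V)$ admits a monotone continuous quasi-morphism with the vanishing property. We give a short proof, directly from Givental's nonlinear Maslov index. The space $V$ is a single reduction of a real projective space. Its reduction locus is cut out by Poisson commuting functions, and the index vanishes on these functions for reasons of linear algebra.
\end{abstract}

\section{Introduction and results}

The subject of this note is the main theorem of Zapolsky's paper \cite{Z}, which produces quasi-morphisms on the contactomorphism groups of certain prequantization spaces over
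$$M=N\times\prod_{k=1}^r\Gr_2(\C^{2n_k})\,,$$
where $N$ is toric and $\Gr_2(\C^n)$ is the Grassmannian of complex $2$-planes in $\C^n$. We prove the theorem in full by a shorter route. Apart from textbook symplectic geometry, the only input is Givental's quasi-morphism for real projective space (Theorem \ref{thm:Giv}), which is also the starting point of the original proof.

\subsection{Basic notions and the result}

We follow the terminology of \cite{BZ,Z}. A \emph{quasi-morphism} on a group $\Gamma$ is a nonzero function $\mu\colon\Gamma\to\R$ such that $\mu(a^\ell)=\ell\mu(a)$ for all $a\in\Gamma$, $\ell\in\Z$, and whose \emph{defect} $\sup_{a,b}|\mu(ab)-\mu(a)-\mu(b)|$ is finite. Such a function is invariant under conjugation and additive on commuting elements \cite{Cal}.

Let $(V,\xi=\ker\alpha)$ be a closed connected cooriented contact manifold. The universal cover $\wt\Cont_0(V,\xi)$ of the identity component of its contactomorphism group consists of the smooth contact isotopies starting at the identity, up to smooth homotopy with fixed endpoints. An isotopy generated by a vector field $X_t$ is determined by its Hamiltonian $h_t=\alpha(X_t)$, and $\wt\phi_h$ denotes its class. Following \cite{ElP}, write $\wt\phi\preceq\wt\psi$ if $\wt\psi=\wt\phi\,\wt\phi_h$ for some $h\geq0$. A quasi-morphism $\mu$ on $\wt\Cont_0(V,\xi)$
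\begin{itemize}
\item is \emph{monotone} if $\wt\phi\preceq\wt\psi$ implies $\mu(\wt\phi)\leq\mu(\wt\psi)$;
\item is \emph{continuous} if $h\mapsto\mu(\wt\phi_h)$ is continuous in the uniform norm;
\item has the \emph{vanishing property} if $\mu(\wt\phi_h)=0$ whenever all the sets $\supp h_t$ lie in one set $U$ such that $\psi(U)\cap\ol U=\varnothing$ for some $\psi\in\Cont_0(V,\xi)$.
\end{itemize}

A \emph{prequantization bundle} over a symplectic manifold $(M,\omega)$ is a principal circle bundle $\rho\colon V\to M$ with a connection form $\alpha$ such that $d\alpha=\rho^*\omega$. Its contact structure is $\xi=\ker\alpha$. We call $M$ \emph{monotone} if $[\omega]$ is a positive multiple of $c_1(M)$. Finally, let $N$ be a closed symplectic toric manifold with torus $\T$, and let $\nu_1,\dots,\nu_d$ be the primitive inward conormals to the facets of its moment polytope. They lie in the lattice $\mft_\Z=\ker(\exp\colon\mft\to\T)$, and $N$ is called \emph{even} if $\nu_1+\dots+\nu_d\in2\mft_\Z$.

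\begin{thm}[{\cite[Theorem 1.1]{Z}}]\label{thm:main}
Let $N$ be a closed connected symplectic toric manifold which is even and monotone, let $r\geq0$, and let $n_1,\dots,n_r\geq2$. Then the monotone product $M=N\times\prod_{k=1}^r\Gr_2(\C^{2n_k})$ has a prequantization bundle, with total space $(V,\xi)$, such that $\wt\Cont_0(V,\xi)$ admits a monotone continuous quasi-morphism with the vanishing property.
\end{thm}

\begin{rem}
\begin{enumerate}
\item The case $r=0$ is the main theorem of Borman and Zapolsky \cite{BZ}. It is not assumed here, and the proof covers it.
\item We obtain the same bundle as in \cite{Z}, and the same quasi-morphism, since both quasi-morphisms satisfy formula \eqref{eq:formula} below. The applications in \cite{Z} to orderability, norms and rigidity therefore apply to it unchanged.
\end{enumerate}
\end{rem}

\subsection{Discussion}

Givental's index \cite{Giv} is defined for $\R P^{2D-1}$. It was extended to lens spaces by Granja, Karshon, Pabiniak and Sandon \cite{GKPS}, and Cant, Kilgore and Zhang \cite{CKZ} recently constructed a Floer-theoretic analogue. Borman and Zapolsky \cite{BZ}, adapting Borman's symplectic technique \cite{Bor}, showed that a monotone quasi-morphism descends under contact reduction if the reduction locus is \emph{subheavy}. Verifying this condition is the main difficulty in Theorem \ref{thm:main}.

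In \cite{Z} this is done in two stages. The toric theorem of \cite{BZ} first gives a quasi-morphism over $N\times\prod_k\C P^{4n_k-1}$. Subheaviness of a real Legendrian is carried through that reduction and converted into superheaviness of the real part of the base for a symplectic quasi-state. The real part is moved into the second reduction locus by a Hamiltonian diffeomorphism. The conclusion is lifted back to the contact manifold, and the reduction theorem is applied again.

We reduce once and check subheaviness in $\C^D$. The squared distance to a Lagrangian subspace is conjugate to four times itself, so its index is zero. The index is also additive on commuting Hamiltonians. The reduction locus is the common zero set of the squared norms of the moment maps of the factors of the group. These functions commute, so each can be treated separately, with its own Lagrangian subspaces. No intermediate manifold, quasi-state, or transfer of rigid sets is needed. Moreover, since we reduce by a compact group, we can lift isotopies equivariantly, and the descent becomes a statement about the kernel of a homomorphism. We prove it directly, without the general reduction theorem.

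Several ingredients are borrowed. The bundle $V$ and the quaternionic Lagrangian subspace in Proposition \ref{prop:subheavy} are from \cite{Z}. The rigidity of the real Legendrian and of the Clifford torus in $\R P^{2D-1}$, both reproved below, is from \cite{BZ}, and Section \ref{ss:qm} is an equivariant version of the reduction procedure of \cite{Bor,BZ}. Parts (i) and (iii) of Lemma \ref{lem:rules} are contact analogues of facts about superheavy sets due to Entov and Polterovich \cite{EnP} and Ishikawa \cite[Section 2, in particular Lemma 2.9]{Ish}. That a quasi-morphism vanishes on an element conjugate to a proper power of itself is a standard remark. Our contribution is to combine these so that the first stage of \cite{Z}, and the machinery linking the two stages, can be dropped.

\section{Preliminaries}

We shall twice use the following \emph{truncation} of a Hamiltonian $h$ on a closed contact manifold. For $\epsilon>0$ choose a smooth $\theta_\epsilon\colon\R\to\R$ which vanishes on $[-\epsilon,\epsilon]$ and satisfies $|\theta_\epsilon(x)-x|\leq2\epsilon$, and put $h^\epsilon=\theta_\epsilon\circ h$. Then $h^\epsilon\to h$ uniformly as $\epsilon\to0$, and each $h^\epsilon_t$ is supported in the compact set
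$$S_\epsilon(h)=\{x\mid\max\nolimits_t|h_t(x)|\geq\epsilon\}\,.$$

Let $W=\C^D\setminus\{0\}$, with the Liouville form $\lambda_z(v)=\frac12\im(z^*v)$. Then $W/\{\pm1\}$ is the symplectization of the standard contact manifold $P=\R P^{2D-1}$. Thus contact isotopies of $P$ are the same as isotopies $f_t$ of $W$ which preserve $\lambda$ and commute with real scalars. These are the Hamiltonian flows of the smooth functions $F\colon[0,1]\times W\to\R$ which are \emph{homogeneous}, meaning that $F_t(sz)=s^2F_t(z)$ for all real $s\neq0$. One recovers $F_t$ by evaluating $\lambda$ on the vector field generating $f_t$. All Hamiltonians on $W$ will be homogeneous, and we regard them as contact Hamiltonians on $P$ by restricting to the unit sphere.

\begin{thm}[Givental \cite{Giv}, Ben Simon \cite{BS}, Borman--Zapolsky {\cite[Proposition 1.2]{BZ}}]\label{thm:Giv}
There is a monotone continuous quasi-morphism $\mu_\Giv$ on $\wt\Cont_0(P)$ with the following property. If $O\subset P$ is open and $\psi(O)\cap O=\varnothing$ for some $\psi\in\Cont_0(P)$, then $\mu_\Giv(\wt\phi_F)=0$ for every $F$ supported in $[0,1]\times O$.
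\end{thm}

We write $m(F)$ or $m(f)$ for $\mu_\Giv(\wt\phi_F)$, where $f=\{f_t\}$ is the flow of $F$. Three rules are immediate. In them $Q,Q'$ are autonomous.
\begin{itemize}
\item[(a)] If $F\leq F'$ then $m(F)\leq m(F')$, because $\wt\phi_F^{-1}\wt\phi_{F'}$ is generated by $(F'_t-F_t)\circ f_t$.
\item[(b)] $m(\ell Q)=\ell\,m(Q)$ for $\ell\in\Z$. If $\{Q,Q'\}=0$ then the flows commute, so $m(Q+Q')=m(Q)+m(Q')$.
\item[(c)] $m(Q\circ\psi)=m(Q)$ for $\psi\in\Sp(2D,\R)$, by conjugation invariance, since this group is connected and preserves $\lambda$.
\end{itemize}

Call a closed subset $X\subset W$, invariant under real scalars, \emph{subheavy} if $m(F)=0$ for every $F$ vanishing on $[0,1]\times X$. This is the notion of \cite{BZ}, except that we allow $F$ to depend on time. Enlarging a subheavy set keeps it subheavy.

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item If $Q\geq0$ is autonomous and $m(Q)=0$, then $Q^{-1}(0)$ is subheavy.
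\item If $\Lambda\subset\C^D$ is a Lagrangian subspace, then $\Lambda\setminus\{0\}$ is subheavy.
\item If $Q_1,\dots,Q_\ell\geq0$ are autonomous, Poisson commute pairwise, and have subheavy zero sets, then their common zero set is subheavy.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $F$ vanish on $Q^{-1}(0)$. Then $Q$ is positive on the compact set $S_\epsilon(F)\subset P$, so $-\ell Q\leq F^\epsilon\leq\ell Q$ for some integer $\ell$. By (a) and (b), $m(F^\epsilon)=0$. Continuity gives $m(F)=0$.

(ii) Write $z=x+iy$ with $x,y\in\Lambda$, and let $Q(z)=|y|^2$. The map $\psi(x+iy)=\frac12x+2iy$ is symplectic and $Q\circ\psi=4Q$. By (b) and (c), $m(Q)=4m(Q)$, so $m(Q)=0$ and (i) applies.

(iii) Each $Q_j$ vanishes on a subheavy set, so $m(Q_j)=0$. By (b), $m(Q_1+\dots+Q_\ell)=0$, and (i) applies.
\end{proof}

\section{Proofs}

If $M$ is a point, take $V=S^1$ and Poincar\'e's rotation number. From now on $\dim M>0$.

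\subsection{Construction of the prequantization bundle}\label{ss:bundle}

We recall Delzant's description of $N$ \cite{Del,Aud}. Let $\K\subset\T^d=(S^1)^d$ be the kernel of the homomorphism $\T^d\to\T$ whose restriction to the $j$-th circle is given by $\nu_j$. It is a torus with Lie algebra $\mfk=\{\theta\in\R^d\mid\sum_j\theta_j\nu_j=0\}$. As $N$ is monotone, we may rescale its symplectic form to have class $\pi c_1(N)$. Then $N$ is the symplectic quotient of the compact manifold
$$Z_N=\big\{u\in\C^d\;\big|\;\textstyle\sum_j\theta_j|u_j|^2=\sum_j\theta_j\text{ for all }\theta\in\mfk\big\}$$
by the free action of $\K$. (If $N$ is a point, $d=0$.) Since the moment polytope is bounded, $\mfk$ contains a vector $\gamma$ with all $\gamma_j>0$. The image of $(-1,\dots,-1)\in\T^d$ in $\T$ is $\exp(\frac12\sum_j\nu_j)$, so evenness says exactly that $(-1,\dots,-1)\in\K$.

Now let
$$G=\K\times\Uni(2)^r\quad\text{act on}\quad\C^D=\C^d\oplus\bigoplus_{k=1}^r\Mat_{2\times2n_k}(\C)\ni z=(u,A_1,\dots,A_r)\,,$$
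the $k$-th copy of $\Uni(2)$ multiplying $A_k$ on the left. We view $G$ as a subgroup of $\Uni(D)$. It contains $-I$, and its Lie algebra $\mfg$ contains the central element $\eta_0=i\diag(\gamma_1,\dots,\gamma_d,1,\dots,1)$. The moment map $\Phi\colon\C^D\to\mfg^*$ and a $G$-invariant element $p\in\mfg^*$ are given by
$$\langle\Phi(z),\eta\rangle=\lambda_z(\eta z)=\tfrac1{2i}\,z^*\eta z\,,\qquad p(\eta)=\tfrac1{2i}\tr\eta\,,$$
with the trace taken on $\C^D$. The group $G$ acts freely on
$$Z:=\Phi^{-1}(p)=Z_N\times\prod_{k=1}^r\{A_k\mid A_kA_k^*=2n_kI\}\,,$$
and sending $A_k$ to the span of its rows identifies $Z/G$ with $M$. Let $\omega$ be the reduced symplectic form, which is a product form.

The group $H_2(\Gr_2(\C^{2n_k});\Z)$ is generated by the projective line of planes $\operatorname{span}(v,e_3)$, where $v\in\C^2\setminus\{0\}$ and $\C^2=\operatorname{span}(e_1,e_2)$. On this line $c_1$ equals $2n_k$. The line is the Hopf quotient of the sphere of matrices with rows $v$ and $\sqrt{2n_k}\,e_3$, where $|v|^2=2n_k$, so its area is $2n_k\pi$. Hence $[\omega]=\pi c_1(M)$, and $(M,\omega)$ is the monotone product. Any other normalization is obtained by multiplying $\omega$, and the form $\alpha$ below, by a constant.

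Let $H\subset G$ be generated by $-I$ and the identity component of $\ker(\det\colon G\to S^1)$. It is a closed normal subgroup with Lie algebra $\mfh=\ker p$. Since $p(\eta_0)>0$, the quotient $G/H$ is a circle. Thus we have a principal circle bundle
$$\rho\colon V:=Z/H\longrightarrow Z/G=M\,.$$
Let $q\colon Z\to V$ be the projection. The form $\lambda|_Z$ is $G$-invariant, and $\lambda_z(\eta z)=p(\eta)$ for $z\in Z$. So it vanishes along $H$-orbits and equals $q^*\alpha$ for a $G/H$-invariant form $\alpha$. This form takes the value $1$ on the generator $\eta_0/p(\eta_0)$ of the circle action. Moreover $d\alpha=\rho^*\omega$, as both sides pull back to $d\lambda|_Z$. This is our prequantization bundle.

Finally, consider the cone
$$C=\{z\in W\mid\Phi(z)|_\mfh=0\}$$
and the positive definite $G$-invariant Hermitian form $R(z)=\langle\Phi(z),\eta_0\rangle/p(\eta_0)$, which equals $1$ on $Z$. If $z\in C$ then $\Phi(z)$ is a multiple of $p$, and evaluating on $\eta_0$ gives $\Phi(z)=R(z)p$. Therefore $(s,z)\mapsto\sqrt s\,z$ is a diffeomorphism $\R_{>0}\times Z\to C$. It pulls $\lambda$ back to $s\lambda|_Z$, so it identifies $C/H$ with the symplectization $(\R_{>0}\times V,s\alpha)$.

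\subsection{The reduction locus is subheavy}

\begin{prop}\label{prop:subheavy}
The cone $C$ is subheavy.
\end{prop}

\begin{proof}
Decompose $\mfh=\mfh_0\oplus\mfh_1\oplus\dots\oplus\mfh_r$, where $\mfh_0$ consists of the traceless central elements of $\mfg$, and $\mfh_k$ is the $k$-th copy of $\mathfrak{su}(2)$ for $k\geq1$. These are ideals of $\mfg$. Using $G$-invariant Euclidean norms on the spaces $\mfh_k^*$, put
$$Q_k(z)=\frac{\big\|\Phi(z)|_{\mfh_k}\big\|^2}{|z|^2}\,,\qquad k=0,\dots,r\,.$$
Each $Q_k$ is invariant under $G$ and under unit complex scalars, so it Poisson commutes with the components of $\Phi$ and with $|z|^2$. Since all the $Q_k$ are functions of these, they commute pairwise. Their common zero set is $C$. By Lemma \ref{lem:rules}(iii), it suffices to show that each $Q_k$ vanishes on a subheavy set.

Let $k\geq1$. Then $Q_k(z)=0$ exactly when $A_kA_k^*$ is scalar, that is, when the rows $v,w\in\C^{2n_k}$ of $A_k$ are Hermitian orthogonal and of equal length. Define $J$ on $\C^{2n_k}=\C^{n_k}\oplus\C^{n_k}$ by $J(a,b)=(-\bar b,\bar a)$. This is a conjugate-linear isometry, hence antisymplectic, and $Jv$ is Hermitian orthogonal to $v$ for every $v$. So $Q_k$ vanishes on the Lagrangian subspace
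$$\{w=Jv,\ \text{all coordinates outside }A_k\text{ real}\}\,,$$
which is subheavy by Lemma \ref{lem:rules}(ii).

Let $k=0$, and denote the coordinates of $\C^D$ by $z_1,\dots,z_D$. The Hamiltonians
$$\frac{(|z_j|^2-|z_1|^2)^2}{|z|^2}\,,\qquad j=2,\dots,D\,,$$
commute, since they depend only on the moduli of the coordinates. The $j$-th one vanishes on the Lagrangian subspace $\{z_j=\bar z_1,\ \text{all other coordinates real}\}$. By Lemma \ref{lem:rules}(ii) and (iii), the cone $\{|z_1|=\dots=|z_D|\}$ is subheavy. Every $\eta\in\mfh_0$ is diagonal and traceless, so on this cone $z^*\eta z=|z_1|^2\tr\eta=0$. Thus $Q_0$ vanishes on it.
\end{proof}

\subsection{Constructing the quasi-morphism}\label{ss:qm}

Let $\cP$ be the group, under pointwise composition, of isotopies $f=\{f_t\}$ of $W$ which start at the identity, preserve $\lambda$, and commute with $H$ and with real scalars. These are the flows of the $H$-invariant homogeneous Hamiltonians.

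For $f\in\cP$ and $\eta\in\mfh$, the maps $f_t$ preserve $\lambda$ and the vector field $z\mapsto\eta z$, hence also the function $\langle\Phi,\eta\rangle$. So they preserve $C$ and induce an isotopy of $C/H=\R_{>0}\times V$. This isotopy preserves $s\alpha$ and commutes with dilations, so it is the lift of a contact isotopy $\bar f$ of $V$. Evaluating $\lambda$ on the generating vector field shows that the Hamiltonians $F$ of $f$ and $h$ of $\bar f$ are related by
\begin{equation}\label{eq:restrict}
F_t|_Z=h_t\circ q\,.
\end{equation}
We obtain a homomorphism $\Pi\colon\cP\to\wt\Cont_0(V,\xi)$, $f\mapsto[\bar f\,]$.

Every $h$ arises in this way. Indeed, choose an $H$-invariant tubular neighbourhood of $Z$ in the ellipsoid $\{R=1\}$, with an equivariant retraction $\sigma$ onto $Z$. Choose an $H$-invariant cutoff function $\beta\geq0$, supported in this neighbourhood and equal to $1$ on $Z$. Define $\wh h_t=\beta\cdot(h_t\circ q\circ\sigma)$ on the ellipsoid. This function is $H$-invariant, and in particular even because $-I\in H$. So it extends to a homogeneous Hamiltonian $\wh h$, which satisfies \eqref{eq:restrict}. The operator $h\mapsto\wh h$ is linear, preserves nonnegativity, and is continuous in the uniform norm. In particular $\Pi$ is onto.

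\begin{lemma}\label{lem:kernel}
If $f\in\ker\Pi$ then $m(f)=0$.
\end{lemma}

\begin{proof}
The isotopy $\bar f$ is a contractible loop. Choose a smooth family of loops based at the identity, with Hamiltonians $h^\tau$, $\tau\in[0,1]$, which is the constant loop for $\tau=0$ and $\bar f$ for $\tau=1$. Let $F$ be the Hamiltonian of $f$, and let $f^\tau\in\cP$ be the flow of
$$\wh{h^\tau}+\tau\big(F-\wh{h^1}\big)\,.$$
The second term vanishes on $Z$, so $f^\tau$ induces the loop generated by $h^\tau$. Also $f^1=f$, and $f^\tau_t$ is the identity when $\tau=0$ or $t=0$. The square $(\tau,t)\mapsto f^\tau_t$ therefore shows that $f$ is homotopic, with fixed endpoints, to the path $g=\{f^\tau_1\}_{\tau\in[0,1]}\in\cP$. The isotopy $\bar g$ is constant, so by \eqref{eq:restrict} the Hamiltonian of $g$ vanishes on $Z$, hence on $C$. By Proposition \ref{prop:subheavy}, $m(f)=m(g)=0$.
\end{proof}

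\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $\Pi(f)=\Pi(g)$. Then $f^{-\ell}g^\ell\in\ker\Pi$ for every $\ell\geq1$, so by Lemma \ref{lem:kernel} the number $\ell\,|m(g)-m(f)|$ is at most the defect of $\mu_\Giv$. Hence $m(f)=m(g)$. There is thus a unique function $\mu$ on $\wt\Cont_0(V,\xi)$ with $\mu\circ\Pi=m$. Explicitly,
\begin{equation}\label{eq:formula}
\mu(\wt\phi_h)=\mu_\Giv(\wt\phi_F)\quad\text{for every $H$-invariant $F$ satisfying \eqref{eq:restrict}.}
\end{equation}
Since $\Pi$ is a surjective homomorphism, $\mu$ is homogeneous and has finite defect. We check the remaining properties.

\emph{Nontriviality.} By \eqref{eq:formula}, $\mu(\wt\phi_1)=m(R)$. If this were zero, then Lemma \ref{lem:rules}(i) would make $R^{-1}(0)=\varnothing$ subheavy, which means $\mu_\Giv=0$. So $\mu\neq0$.

\emph{Monotonicity.} Let $\wt\psi=\wt\phi\,\wt\phi_h$ with $h\geq0$. Choose $f\in\cP$ with $\Pi(f)=\wt\phi$, and let $g$ be the flow of $\wh h\geq0$. Monotonicity of $\mu_\Giv$ gives $\mu(\wt\phi)=m(f)\leq m(fg)=\mu(\wt\psi)$.

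\emph{Continuity.} We have $\mu(\wt\phi_h)=m(\wh h)$, and both $m$ and $h\mapsto\wh h$ are continuous.

\emph{Vanishing.} Let $\supp h_t\subset U$ for all $t$, where $\psi(U)\cap\ol U=\varnothing$ and $\psi\in\Cont_0(V,\xi)$. By continuity it suffices to show that $\mu(\wt\phi_{h^\epsilon})=0$ for each $\epsilon>0$. The compact set $S=S_\epsilon(h)$ lies in $U$, so $\psi(S)\cap S=\varnothing$. Choose $f\in\cP$ with $\bar f_1=\psi$, and let $S'$ be the image of $q^{-1}(S)$ in $P$. This set is compact and $H$-invariant, and $f_1(S')\cap S'=\varnothing$. Hence $f_1(O)\cap O=\varnothing$ for a small $H$-invariant open neighbourhood $O$ of $S'$. Let $\chi$ be an $H$-invariant smooth function on $P$, supported in $O$ and equal to $1$ on $S'$. The Hamiltonian $F=\chi\cdot\wh{h^\epsilon}$ is $H$-invariant, is supported in $[0,1]\times O$, and restricts to $h^\epsilon\circ q$ on $Z$. By \eqref{eq:formula} and Theorem \ref{thm:Giv}, $\mu(\wt\phi_{h^\epsilon})=m(F)=0$.
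\end{proof}

\end{document}
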